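\documentclass[12pt,a4paper]{scrartcl}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newcommand{\Ex}{\mathbb E}
\newcommand{\PR}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}

\title{On existence and uniqueness of equilibria for optimal stopping with expectation constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equilibrium problem of Christensen, Klein and Schultz, in which a
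one-dimensional diffusion is stopped under a bound on the expected remaining time
in every state. We characterize the equilibria by two inequalities, without
differentiability assumptions, and show that every weak equilibrium is strong.
For continuous payoffs we prove existence under a growth condition, which is also
necessary for Lipschitz coefficients and natural boundaries. Randomization by local
time cannot be avoided. The equilibrium reward is unique under conditions that only
concern the payoff near the boundary, and a bounded example shows that it is not
unique in general.
\end{abstract}

\begin{center}\footnotesize
\begin{tabular}{l@{ : }p{9.5cm}}
\itshape 2020 MSC & 60G40, 60J55, 60J60, 91A25.\\
\itshape Keywords & Time inconsistency, expectation constraint, randomized stopping, local time.
\end{tabular}
\end{center}

\section{Introduction}

Let $X$ be a diffusion on an interval $I=(\alpha,\beta)$, let $g\ge0$ be a payoff
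function and let $r\ge0$, $T>0$. We study an agent who wants
$J_\tau(x)=\Ex_x[\ee^{-r\tau}g(X_\tau)]$ to be large and who insists, in every state
$x$, that the expected remaining time $e_\tau(x)=\Ex_x[\tau]$ be at most $T$.
Her budget is renewed at each instant, so her preferences are time inconsistent.

Christensen, Klein and Schultz \cite{CKS} formulated this as a weak equilibrium
problem. Their strategies stop on a closed set and, elsewhere, at a state dependent
rate. Their main result is a verification theorem \cite[Theorem 3.5]{CKS},
accompanied by necessary conditions. It assumes that the stopping set has a locally
finite boundary and that $g$ and $J_\tau$ are twice differentiable in suitable
places. It also leaves out equilibria that randomize where the constraint is slack.
Equilibria are constructed in special cases, and there is no general existence or
uniqueness theorem.

We allow all Markovian randomized stopping times and prove the following. The
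function $g$ is continuous in (2) and (3).
\begin{enumerate}[(1)]
\item A strategy with $e_\tau\le T$ and continuous reward is an equilibrium if and
only if $J_\tau\ge g$ and $J_\tau$ is $r$-superharmonic on $\{e_\tau<T\}$
(Theorem \ref{char}). The criterion holds equally for the game of \cite{CKS}.
\item An equilibrium exists under an explicit growth condition, which is also
necessary for Lipschitz coefficients and natural boundaries (Theorem \ref{exist}).
For Brownian motion the result reads: an equilibrium exists if and only if
\[
g(x)\exp\big(-\sqrt{2r+2/T}\,|x|\big)\quad\text{is integrable and vanishes at }\pm\infty .
\]
\item All equilibria have the same reward function if $g$ is $r$-subharmonic or
$r$-superharmonic near each end of $I$. For Brownian motion with drift and geometric
Brownian motion with $r>0$, a transversality condition suffices
(Theorem \ref{unique}).
\item Existence fails within the strategy class of \cite{CKS}, even for a smooth
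payoff (Example \ref{push}). Uniqueness fails without further assumptions, even for
a bounded payoff (Example \ref{two}).
\end{enumerate}
Two points are not settled. For general coefficients our necessary and our sufficient
growth conditions differ by $O$ versus $o$, and the conditions in (3) are only
sufficient.

\subsection{Structure of the paper}
Section \ref{model} sets up the game. Section \ref{equil} contains the
characterization and a verification theorem, Section \ref{find} treats existence and
uniqueness, and Section \ref{examples} gives the two counterexamples. Auxiliary
lemmas are proved in the appendix.

\subsection{Literature}
The precommitted problem goes back to Kennedy \cite{Ken}; see \cite{AKK,BY} for its
dynamic programming theory. The closest work to ours is \cite{CKS}. That the stopping
rate equals $1/T$ where the constraint binds was observed in
\cite[Proposition 4.1]{CKS}. Regularity of reward functions of randomized stopping
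times is studied in \cite{Sch}.

Randomization by local time was brought into time inconsistent stopping in
\cite{BCL}. The general strategy class is taken from \cite{CS,DGM}, where existence
of equilibria is proved for wars of attrition. Those theorems concern two players
without constraints and do not apply here. Strong equilibria were introduced in
\cite{HZ}; see \cite{BWZ} for the stopping of diffusions.

Several of our arguments adapt known ideas. The necessity part of (1) follows
Schwarz's classical argument for the symmetric second derivative. The penalization in
(2) is in the spirit of Bertucci's mixed solutions for mean field games \cite{Ber}.
The proof of (3) starts from the interlacing of zeros used by L\'opez-G\'omez and
Pardo \cite{LP} for predator--prey systems. Example \ref{two} resembles the cyclic
strategies of sophisticated procrastinators in \cite{OR}.

\section{Model and problem formulation}\label{model}

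Let $dX_t=\mu(X_t)dt+\sigma(X_t)dW_t$ with locally Lipschitz $\mu$ and $\sigma>0$,
and suppose that $X$ never leaves $I$. The payoff $g\colon I\to[0,\infty)$ is Borel
and locally bounded. We write $\tau^D$ for the exit time from an open set $D$,
$\eta_y$ for the hitting time of $y$, and $\tau_h=\inf\{t:|X_t-X_0|\ge h\}$.

The scale function $s$ and the speed measure $m$ are given by
$\partial_xs=\exp(-\int 2\mu/\sigma^2)$ and $m(dx)=2dx/(\sigma^2\partial_xs)$.
\emph{Primes denote right derivatives with respect to $s$, and convexity refers to
$s$.} For continuous $f$, let $Lf$ be the second distributional derivative with
respect to $s$. If $Lf$ is bounded on one side by a Radon measure, then $f$ is locally
a difference of convex functions and $Lf=df'$ is a measure. For $f\in C^2$ we have
$Lf=(\mathcal Af)m$, where $\mathcal A$ is the generator. We call $f$
$r$-superharmonic if $Lf\le rfm$, and define $r$-subharmonic and $r$-harmonic
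accordingly. Let $l^y_t$ be the local time with respect to $m$, and put
$A^\nu_t=\int l^y_t\,\nu(dy)$, so that $A^{\psi m}_t=\int_0^t\psi(X_u)du$.

\begin{definition}(randomized Markovian time)\\
For open $D\subset I$, a Radon measure $\lambda\ge0$ on $D$ and an independent
standard exponential variable $E$, let
\[
\tau^{D,\lambda}=\tau^D\wedge\inf\{t:A^\lambda_t\ge E\}.
\]
These times form the class $\cZ$. Those with $e_\tau\le T$ on $I$ form $\cZ(T)$.
\end{definition}

The class $\cS$ of \cite{CKS} consists of the times with $\lambda=\psi m$, where
$\psi$ is c\`adl\`ag with finitely many jumps. It contains
$0=\tau^{\varnothing,0}$ and $\infty=\tau^{I,0}$. As in \cite{CKS}, the time
$\tau\diamond\tilde\tau(h)$ equals $\tilde\tau$ if $\tilde\tau\le\tau_h$. Otherwise
it starts the rule $\tau$ afresh at time $\tau_h$.

\begin{definition}(equilibrium)\\
Let $\tau\in\cZ(T)$ with $J_\tau<\infty$. A deviation $\tilde\tau\in\cZ$ is
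\emph{admissible at $x$} if there are an open set $U\ni x$ and $h_0>0$ with
$\Ex_y[\tau\diamond\tilde\tau(h)]\le T$ for all $y\in U$ and $h<h_0$. We call $\tau$ an
\emph{equilibrium} if, for all $x$ and all $\tilde\tau$ admissible at $x$,
\begin{equation}\label{weak}
\liminf_{h\searrow0}\frac{J_\tau(x)-J_{\tau\diamond\tilde\tau(h)}(x)}{\Ex_x[\tau_h]}\ge0 .
\end{equation}
It is \emph{strong} if in each case the numerator is nonnegative for all small $h$.
\end{definition}

With $\cS$ in place of $\cZ$, this notion of equilibrium is the one in \cite{CKS}.
For a given $\tau=\tau^{D,\lambda}\in\cZ(T)$ we write $J=J_\tau$, $e=e_\tau$ and
$C=\{e=T\}$. Lemma \ref{basic} shows that $e$ is continuous and that
\begin{gather}
D=\{e>0\},\qquad Le=e\lambda-m\ \text{ on }D,\qquad Le\ge-\one_{C^c}m\ \text{ on }I,\label{eqe}\\
e'=0\ \text{ and }\ \lambda=m/T\ \text{ on }C.\label{onC}
\end{gather}
If $J$ is finite, the same lemma gives
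\begin{equation}\label{eqJ}
LJ=rJm+(J-g)\lambda\quad\text{on }D,
\end{equation}
and $J$ is continuous on $I$ whenever $g$ is.

We use the following standard facts; see \cite[Part I, Chapter II]{BS} and
\cite[Sections 3.7 and 5.5]{KS}. Let $[a,b]\subset D$, $\rho=\tau^{(a,b)}$ and $p\ge0$,
and let $\nu$ be a finite signed measure. The equation $LF=F(pm+\lambda)-\nu$ on
$(a,b)$ has exactly one solution with given boundary values. By the It\^o--Tanaka
formula it satisfies
\begin{equation}\label{FK}
F(x)=\Ex_x\big[\ee^{-p\rho}F(X_\rho);\rho<\tau\big]+\Ex_x\int_0^\rho\ee^{-pt-A^\lambda_t}dA^\nu_t .
\end{equation}
The last term is $\Ex_x[\tau\wedge\rho]$ for $(p,\nu)=(0,m)$, and
$\Ex_x[\ee^{-r\tau}g(X_\tau);\tau\le\rho]$ for $(p,\nu)=(r,g\lambda)$. By Feller's test,
\begin{equation}\label{feller}
\int_c^x(s(x)-s(y))\,m(dy)\to\infty\quad\text{as }x\to\beta ,
\end{equation}
and symmetrically at $\alpha$.

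Finally, put $q=r+1/T$. Let $\varphi_+$ and $\varphi_-$ be the increasing and decreasing
positive solutions of $L\varphi=q\varphi m$ with
$\Ex_x[\ee^{-q\eta_y}]=\varphi_\pm(x)/\varphi_\pm(y)$ for $\pm(y-x)\ge0$, normalized by
$\varphi_+'\varphi_--\varphi_+\varphi_-'=1$. Then
$\varphi_+(\beta-)=\varphi_-(\alpha+)=\infty$ and
\begin{equation}\label{res}
Rf(x):=\Ex_x\int_0^\infty\ee^{-qt}f(X_t)dt=\int\varphi_+(x\wedge y)\varphi_-(x\vee y)f(y)\,m(dy).
\end{equation}
We write $f=o(\varphi)$ if $f/\varphi_+\to0$ at $\beta$ and $f/\varphi_-\to0$ at
$\alpha$, and similarly $f=O(\varphi)$.

\section{Equilibrium randomized Markovian times}\label{equil}

\subsection{Characterization of equilibria}

\begin{theorem}\label{char}
Let $\tau\in\cZ(T)$ have a finite continuous reward function $J$. The following are
equivalent.
\begin{enumerate}[(a)]
\item $\tau$ is an equilibrium.
\item \eqref{weak} holds for the deviations $0$ and $\infty$ wherever they are admissible.
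\item $J\ge g$ on $I$, and $LJ\le rJm$ on $\{e<T\}$.
\item $\tau$ is a strong equilibrium.
\end{enumerate}
In this case
\begin{gather}
LJ\le rJm+\tfrac1T\one_C(J-g)m\quad\text{on $I$, with equality on }D,\label{viJ}\\
\lambda=\tfrac1T\one_Cm\ \text{ and }\ Le=-\one_{C^c}m\quad\text{on }\{J>g\}\subset D.\label{vie}
\end{gather}
\end{theorem}

\begin{remark}
Both deviations in (b) belong to $\cS$. Hence a strategy in $\cS$ with continuous
reward is an equilibrium in the sense of \cite{CKS} if and only if it is one in our
sense. The hypotheses of \cite[Theorem 3.5]{CKS} imply (c). They make $J$ continuous,
$r$-harmonic on $D\cap\{e<T\}$ and $r$-superharmonic in the interior of $D^c$, with
only concave kinks on the locally finite set $\partial D$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{char}]
The implications (d)$\Rightarrow$(a)$\Rightarrow$(b) are trivial.

(b)$\Rightarrow$(c). The deviation $0$ is always admissible and pays $g(x)$, so
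$J\ge g$. The deviation $\infty$ has expected time $\Ex_y[\tau_h+e(X_{\tau_h})]$, which
tends to $e(y)$ locally uniformly. It is therefore admissible on $\{e<T\}$.

Suppose that $J$ is not $r$-superharmonic on $\{e<T\}$. Then there are
$[a,b]\subset\{e<T\}$ and an $r$-harmonic $H$ with $H=J$ at $a,b$ and $H>J$ somewhere
in between. Put $k(x)=\Ex_x[\tau^{(a,b)}]$. For small $\eps>0$, the function
$F=J-H+\eps k$ attains a negative minimum over $[a,b]$ at an interior point $x$. For
small $h$ we get $\Ex_x[\ee^{-r\tau_h}F(X_{\tau_h})]\ge F(x)$, and so
\[
J(x)-\Ex_x[\ee^{-r\tau_h}J(X_{\tau_h})]\le-\eps\big(k(x)-\Ex_x[k(X_{\tau_h})]\big)=-\eps\Ex_x[\tau_h].
\]
This contradicts \eqref{weak}.

Next, (c) and \eqref{eqJ} give $(J-g)\lambda=0$ on $D\cap\{e<T\}$. The open sets $D$
and $\{e<T\}$ cover $I$. Thus \eqref{viJ} and \eqref{vie} follow from (c) and
\eqref{eqe}--\eqref{eqJ}.

(c)$\Rightarrow$(d). Let $\tilde\tau=\tau^{\tilde D,\tilde\lambda}$ be admissible at
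$x$, with neighborhood $U$. If $x\notin\tilde D$, it pays $g(x)\le J(x)$. So let
$x\in\tilde D$. We claim that
\begin{equation}\label{forced}
\tilde\lambda\ge\tfrac1T\one_Cm\quad\text{on }U\cap\tilde D .
\end{equation}
Fix $y\in C\cap U\cap\tilde D$. Let $e_h$ solve $Le_h=e_h\tilde\lambda-m$ on
$(y-h,y+h)$ with the boundary values of $e$. By \eqref{FK}, we have
$e_h(y)=\Ex_y[\tau\diamond\tilde\tau(h)]\le T=e(y)$ and $\sup e_h\le T+o(1)$ as
$h\to0$. If $G_h$ is the Green function of this interval, \eqref{eqe} gives
\[
0\ge e_h(y)-e(y)\ge\int G_h(y,z)\,\big(\one_Cm-(T+o(1))\tilde\lambda\big)(dz).
\]
The kernel $G_h(y,\cdot)/\Ex_y[\tau_h]$ has $m$-integral one, is supported by
$[y-h,y+h]$ and is $O(1/h)$. By Lebesgue's differentiation theorem, the absolutely
continuous part of $\tilde\lambda$ has $m$-density at least $1/T$ at almost every such
$y$. This proves \eqref{forced}.

By \eqref{viJ}, \eqref{forced} and $J\ge g$, we have
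$LJ\le rJm+(J-g)\tilde\lambda$ near $x$. Now \eqref{FK} for $\tilde\tau$ yields
$J(x)\ge J_{\tau\diamond\tilde\tau(h)}(x)$ for small $h$.
\end{proof}

\subsection{Verification Theorem}

In applications one solves the differential relations and then has to identify the
solution with the reward. The issue is a possible loss of reward at the ends of $I$.

\begin{theorem}\label{veri}
Let $g$ be continuous and $\tau=\tau^{D,\lambda}\in\cZ(T)$. Suppose that $F\ge g$ is
continuous and satisfies
\begin{enumerate}[(i)]
\item $F=g$ on $D^c$, and $LF=rFm+(F-g)\lambda$ on $D$,
\item $LF\le rFm$ on $\{e<T\}$,
\item $F=o(\varphi)$.
\end{enumerate}
Then $F=J_\tau$ and $\tau$ is an equilibrium.
\end{theorem}

\begin{proof}
By Theorem \ref{char} it suffices to show $F=J$. By Lemma \ref{basic}, the function
$H=F-J$ is nonnegative and continuous, vanishes on $D^c$ and solves
$LH=H(rm+\lambda)$ on $D$. It also vanishes on each component of $D$ on which it is
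bounded.

Suppose $H\not\equiv0$. Then $H$ is convex and unbounded near an end of $I$, say
$\beta$. Choose $x_0$ with $[x_0,\beta)\subset D$ and $H,H'>0$ on $[x_0,\beta)$. All
integrals below are over $(x_0,\beta)$ unless indicated. Put
\[
Q(x)=\int_x^\beta\frac{ds}{H^2},\qquad G=H^2Q .
\]
As $H'$ is nondecreasing, $Q\le1/(HH')$. Differentiating gives $G'=2HH'Q-1$ and
\begin{equation}\label{Gprop}
G\le H/H',\qquad|G'|\le1,\qquad LG\le2G(rm+\lambda).
\end{equation}

\emph{Step 1: $\int_{C^c}G\,d\lambda<\infty$.} We have
$d(H^2(F/H)')=H\,LF-F\,LH=-Hg\lambda$. Integrating twice and using $F/H\ge0$ gives
$\int QHg\,d\lambda<\infty$. By (i) and (ii), $g=F\ge H$ holds $\lambda$-almost
everywhere on $C^c$. The claim follows.

\emph{Step 2: $\int_{C^c}G\,dm<\infty$.} Let $\theta=2r+1$ and
$\Phi=(\ee^{\theta(T-e)}-1)/\theta$. This function is bounded, nonnegative and zero on
$C$. The chain rule, \eqref{eqe} and \eqref{onC} give
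$L\Phi\ge(1+\theta\Phi)\one_{C^c}(m-e\lambda)$. With \eqref{Gprop} we obtain, for a
constant $M$,
\[
d(G\Phi'-\Phi G')=G\,L\Phi-\Phi\,LG\ge G\one_{C^c}(m-M\lambda).
\]
If the claim failed, Step 1 would give $G\Phi'-\Phi G'\to\infty$ at $\beta$. As
$\Phi G'$ is bounded, we would have $\Phi'\ge1/G\ge(\log H)'$ near $\beta$. This is
impossible, since $\Phi$ is bounded and $H\to\infty$.

\emph{Step 3.} By \eqref{onC}, we have
$L\varphi_+\le\varphi_+(rm+\lambda+\frac1T\one_{C^c}m)$. Step 2 and
Lemma \ref{growth} give $\varphi_+=O(H)$ at $\beta$. Since $H\le F$, this
contradicts (iii).
\end{proof}

\section{Finding equilibria}\label{find}

Throughout this section $g$ is continuous.

\subsection{Existence}

We consider the conditions
\begin{equation}\label{G}
Rg<\infty\quad\text{and}\quad g=o(\varphi),\tag{G}
\end{equation}
\begin{equation}\label{N}
\mu,\sigma\text{ are Lipschitz on $I$ and tend to $0$ at every finite end of }I.\tag{N}
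\end{equation}
Every bounded $g$ satisfies \eqref{G}. Brownian motion with drift, geometric Brownian
motion and the Ornstein--Uhlenbeck process satisfy \eqref{N}.

\begin{theorem}\label{exist}
\begin{enumerate}[(i)]
\item If \eqref{G} holds, there is an equilibrium.
\item If there is an equilibrium, then $Rg<\infty$ and $g=O(\varphi)$.
\item Under \eqref{N}, there is an equilibrium if and only if \eqref{G} holds.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (iii) needs some assumption on the boundary. Take $dX=X^2dW$ on $(0,\infty)$,
$r=0$ and $g(x)=x$. Then $\tau=0$ is an equilibrium by Theorem \ref{char}, although
$\varphi_+$ is a multiple of $x\exp(-\sqrt{2q}/x)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{exist} (i)]
\emph{Step 1: penalization.} Let $g_n=g\wedge n$. Choose a continuous
$\kappa_n\colon\R\to[\frac1{nT},\frac1T]$ that equals $\frac1{nT}$ on
$(-\infty,T-\frac1n]$ and $\frac1T$ on $[T,\infty)$. To continuous functions
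$0\le\bar e\le nT$ and $0\le\bar J\le n$ assign the rate
\[
k=\kappa_n(\bar e)+n(g_n-\bar J)^+ .
\]
Map $(\bar e,\bar J)$ to the expected time and the reward, for the payoff $g_n$, of
$\tau^{I,km}$. This is a self-map of a closed convex subset of $C(I)^2$ with the
locally uniform topology. By \eqref{eqe} and \eqref{eqJ} (with $nT$ in place of $T$),
the image is locally equi-Lipschitz. The map is continuous by dominated convergence.
The Schauder--Tychonoff theorem gives a fixed point $(e_n,J_n)$, with rate $k_n$ and
stopping time $\tau_n$. It satisfies
\begin{equation}\label{pen}
Le_n=(k_ne_n-1)m,\qquad
LJ_n=\big[rJ_n+\kappa_n(e_n)(J_n-g_n)-n((g_n-J_n)^+)^2\big]m .
\end{equation}
On $\{e_n>T\}$ we have $k_n\ge1/T$. If $x$ lies in this set and $\rho$ is its exit
time, then $e_n(x)\le\Ex_x[\int_0^\rho\ee^{-t/T}dt+T\ee^{-\rho/T}]=T$. Hence the set is
empty and $e_n\le T$.

\emph{Step 2: a bound independent of $n$.} By \eqref{G}, for each $\eps>0$ there is
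$M_\eps$ with $g\le W_\eps:=\eps(\varphi_++\varphi_-)+M_\eps$. The function $W_\eps$ is
$q$-superharmonic. We claim that
\begin{equation}\label{apriori}
J_n\le\ee^2\,(W_\eps+Rg/T).
\end{equation}
It suffices to consider $x$ in a component $(a,b)$ of $\{J_n>g_n\}$. There
$k_n\le1/T$, so $e_n$ is concave and $(\frac1T-k_n)m\le-\frac1TLe_n$. Put
$\Gamma(z)=\min(s(z)-s(a),s(b)-s(z))\in(0,\infty]$. Choose $c\in[a,b]$ such that $e_n$
is nondecreasing on $(a,c)$ and nonincreasing on $(c,b)$. Then
\[
\int_a^c(s(z)-s(a))(-Le_n)(dz)\le\int_a^ce_n'\,ds\le T,
\]
and likewise on $(c,b)$. Therefore
\begin{equation}\label{trace}
\int_a^b\Gamma\,(\tfrac1T-k_n)\,dm\le2 .
\end{equation}
Let $\rho=\tau^{(a,b)}$, $\vartheta=\tau_n\wedge\rho$ and
\[
Y=\ee^{-r\vartheta}g_n(X_\vartheta),\qquad B=\int_0^\vartheta\big(\tfrac1T-k_n(X_t)\big)dt .
\]
The Markov property gives $J_n(x)=\Ex_x[Y]$ and
$\Ex_x[\ee^{-r\eta_z};\eta_z<\vartheta]J_n(z)\le J_n(x)$. Also
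$\Ex_z[l^z_\rho]\le\Gamma(z)$. Hence, by \eqref{trace},
\[
\Ex_x[YB]=\int_a^bJ_n(z)\,\Ex_x\Big[\int_0^\vartheta\ee^{-rt}dl^z_t\Big]\big(\tfrac1T-k_n(z)\big)m(dz)\le2J_n(x).
\]
Jensen's inequality for the probability measure $Y\,d\PR_x/J_n(x)$ now yields
\[
\ee^{-2}J_n(x)\le\Ex_x[Y\ee^{-B}]
=\Ex_x\Big[\ee^{-q\rho}g_n(X_\rho)\one_{\{\rho<\infty\}}+\int_0^\rho\ee^{-qt}(k_ng_n)(X_t)dt\Big].
\]
The right side is at most $W_\eps(x)+Rg(x)/T$, which proves \eqref{apriori}.

\emph{Step 3: the limit.} By \eqref{res} and dominated convergence, $Rg$ is locally
bounded and $Rg=o(\varphi)$. The functions $e_n$ and $J_n$ are thus locally uniformly
bounded, and they satisfy $Le_n\ge-m$ and $LJ_n\le qJ_nm$. So they are locally
equi-Lipschitz. Along a subsequence, $e_n\to e$ and $J_n\to F$ locally uniformly. By
Lemma \ref{basic}(i), $e$ is the expected time of some
$\tau=\tau^{D,\lambda}\in\cZ(T)$. We check the hypotheses of Theorem \ref{veri}.
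\begin{itemize}
\item If $F<g$ somewhere, then \eqref{pen} forces $dLJ_n/dm\to-\infty$ uniformly on an
interval. This is incompatible with convergence, so $F\ge g$.
\item On compact subsets of $\{F>g\}$ we eventually have $k_n\le1/T$. Hence
$Le\le(e/T-1)m$ there. Near a zero of $e$ in this set, $e$ would be strictly concave,
which contradicts $e\ge0$. So $F=g$ on $D^c$.
\item The positive measures $Le_n+m$ converge vaguely to $Le+m$. Hence
$k_nm\to\lambda$ vaguely on $D$. Passing to the limit in
$LJ_n=rJ_nm+(J_n-g_n)k_nm$ gives $LF=rFm+(F-g)\lambda$ on $D$.
\item On compact subsets of $\{e<T\}$ we eventually have $\kappa_n(e_n)=1/(nT)$. So
$LF\le rFm$ there, by \eqref{pen}.
\item Since $\eps$ in \eqref{apriori} is arbitrary, $F=o(\varphi)$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist} (ii) and (iii)]
Let $\tau$ be an equilibrium. We can write \eqref{viJ} as
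$LJ\le qJm-\frac1T(\one_Cg+\one_{C^c}J)m$. Since $J\ge0$, it follows that
\begin{equation}\label{lower}
J\ge\tfrac1TR(\one_Cg+\one_{C^c}J)\ge\tfrac1TRg,\qquad J(x)\ge\Ex_x[\ee^{-q\eta_y}]J(y).
\end{equation}
So $Rg<\infty$, the ratio $J/\varphi_+$ is nonincreasing, and $J/\varphi_-$ is
nondecreasing. As $g\le J$, this proves (ii).

For (iii), assume \eqref{N}. By symmetry it suffices to show that the limit $c$ of
$J/\varphi_+$ at $\beta$ is zero. Suppose $c>0$, so that $J\ge c\varphi_+$. Put
$G=\varphi_+\varphi_-$ and $\omega=\sigma+|\mu|$, and let $M$ be the constant of
Lemma \ref{lip}. By \eqref{res}, \eqref{lower} and that lemma,
\[
\int_{(x_0,\beta)\setminus C}G\,dm<\infty
\quad\text{and}\quad\int_{(x_0,\beta)\setminus C}\frac{dx}{\omega}<\infty .
\]
But $\int^\beta dx/\omega=\infty$ by \eqref{N}, so $C$ accumulates at $\beta$. Choose
$x_0\in C$ so large that the second integral is at most $1/M$. By Lemma \ref{lip},
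$e\ge T/2$ on $[x_0,\beta)$.

Let $(a,b)$ be a component of $(x_0,\beta)\setminus C$. Both $T-e$ and its derivative
vanish at $a$ and $b$. Integration by parts gives
\[
\frac T2\int_a^bG\,d\lambda\le\int_a^bGe\,d\lambda=\int_a^bG\,dm-\int_a^b(T-e)\,LG
\le\int_a^bG\,dm+MT\int_a^b\frac{dx}\omega .
\]
Summing over the components, $\int_{(x_0,\beta)\setminus C}G\,d\lambda<\infty$.

Let $\chi$ solve $L\chi=\chi(rm+\lambda)$ with $\chi(x_0)=0$ and $\chi'(x_0)=1$. Then
$L\chi\le\chi(qm+\one_{C^c}\lambda)$, and
$G=\varphi_+^2\int_\cdot^\beta ds/\varphi_+^2$. Lemma \ref{growth} gives
$\chi=O(\varphi_+)$ at $\beta$. On the other hand, for $x_0<x<y$, formula \eqref{FK}
and the Markov property give
\[
\frac{\chi(x)}{\chi(y)}J(y)=\Ex_x\big[\ee^{-r\eta_y};\eta_y<\eta_{x_0}\wedge\tau\big]J(y)
\le\Ex_x\big[\ee^{-r\tau}g(X_\tau);\eta_y<\tau\big].
\]
The right side tends to $0$ as $y\to\beta$, because $J(x)<\infty$ and $\tau<\infty$.
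Thus $J=o(\chi)=o(\varphi_+)$ at $\beta$, a contradiction.
\end{proof}

\subsection{Uniqueness}

The strategy itself need not be unique: for constant $g$ and $r=0$, every element of
$\cZ(T)$ is an equilibrium. We therefore ask about the reward function.

\begin{theorem}\label{unique}
In each of the following cases all equilibria have the same reward function.
\begin{enumerate}[(i)]
\item Each end of $I$ has a one-sided neighborhood on which $g$ is $r$-subharmonic or
$r$-superharmonic.
\item $X$ is a Brownian motion with drift or a geometric Brownian motion, $r>0$, and
$g/h_+\to0$ at $\beta$, $g/h_-\to0$ at $\alpha$. Here $h_+$ and $h_-$ are the increasing
and decreasing positive $r$-harmonic functions.
\end{enumerate}
\end{theorem}

For $g\in C^2$, case (i) says that $(\mathcal A-r)g$ does not change sign near either
end. It applies to $g(x)=|x|$ and Brownian motion, so the rewards computed in
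\cite[Example 5.3]{CKS} are the only equilibrium rewards.

The proof shows that a difference between two equilibria must oscillate all the way to
an end of $I$.

\begin{proposition}\label{osc}
Let $\tau_1,\tau_2$ be equilibria with $w=J_1-J_2\not\equiv0$. Possibly after
reflecting $I$, there are points $z_0<c_1<z_1<c_2<\cdots$ tending to $\beta$ such that
the following holds for $n\ge1$. The pair $(i,j)$ alternates with $n$ between $(1,2)$
and $(2,1)$.
\begin{enumerate}[(i)]
\item $(z_{n-1},z_n)$ is a component of $\{J_i>J_j\}$, we have $e_i(z_n)<e_j(z_n)$, and
$J_i=g$ somewhere in $(c_n,c_{n+1})$.
\item $\displaystyle\int_{c_n}^{z_n}(s(z_n)-s)\,dm\le\int_{z_n}^{c_{n+1}}(s-s(z_n))\,dm$.
\item $|w(c_{n+1})|/v_n(c_{n+1})\ge|w(c_n)|/|v_n(c_n)|$, where $v_n$ is the $r$-harmonic
function with $v_n(z_n)=0$ and $v_n'(z_n)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\{i,j\}=\{1,2\}$ put $w_i=J_i-J_j$. From \eqref{viJ} we read off:
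\begin{align}
Lw_i&\le rw_im&&\text{on }\{e_i<e_j\},\label{sup}\\
Lw_i&\ge rw_im&&\text{on open subsets of $\{w_i>0\}$ that miss }C_j\setminus C_i.\label{sub}
\end{align}
Indeed, in the first case $e_i<T$ and $e_j>0$. In the second case $e_i>0$ and
$\one_{C_j}(J_j-g)\le\one_{C_i}(J_i-g)$.

\emph{Step 1: a single component.} Let $(a,b)$ be a component of $\{w_i>0\}$. There
$J_i>g$, so by \eqref{vie} the function $e_i$ is concave and continuously
differentiable. The set $P=(a,b)\cap(C_j\setminus C_i)$ is not empty. Otherwise
$LJ_j\le rJ_jm+(J_j-g)\lambda_i$ on $(a,b)$, and Lemma \ref{basic}(iv) would give
$J_j\ge J_i$ there.

Suppose that $c\in P$ and $e_i'(c)\le0$. By concavity, $e_i\le e_i(c)<T$ on $[c,b)$.
Hence $Le_i=-m\le Le_j$ on $(c,b)$. As $e_j(c)=T$ and $e_j'(c)=0$, the convex function
$e_j-e_i$ is positive and nondecreasing on $[c,b)$. Moreover,
$0\le e_i(x)\le T-\int_c^x(s(x)-s)\,dm$ for $c<x<b$. By \eqref{feller} we conclude that
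\begin{equation}\label{right}
b\in I,\qquad e_i(b)<e_j(b),\qquad\int_c^b(s(b)-s)\,dm\le T-e_i(b).
\end{equation}
Symmetrically,
\begin{equation}\label{left}
\text{if $e_i'(c)\ge0$ for some $c\in P$, then $a\in I$ and $e_i(a)<e_j(a)$.}
\end{equation}

\emph{Step 2: the next component.} After a reflection, if necessary, some component
satisfies the hypothesis of \eqref{right}. Let $z_0=b$ be its right end. By
\eqref{sup}, $w_i$ is $r$-superharmonic near $z_0$. It is positive to the left of $z_0$
and zero at $z_0$. Its left derivative at $z_0$ is therefore negative, and so is its
right derivative. Thus $z_0$ is the left end of a component of $\{w_j>0\}$.

Apply Step 1 to this new component, with $i$ and $j$ interchanged. Since
$e_j(z_0)>e_i(z_0)$, the conclusion of \eqref{left} fails for it. So every point of its
set $P$ satisfies the hypothesis of \eqref{right}.

By induction we obtain adjacent components $(z_{n-1},z_n)$, $n\ge1$, of alternating sign
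and with $z_n\in I$. Let $(i,j)$ now be the pair with $w_i>0$ on the $n$-th component.
All points of its set $P_n$ satisfy $e_i'<0$. Put $c_n=\inf P_n$. Then $c_n\in C_j$, and
$c_n>z_{n-1}$ because $e_j(z_{n-1})<T$. Letting $c\to c_n$ within $P_n$ in Step 1 gives
\[
e_i'(c_n)\le0,\qquad e_i<e_j\text{ on }(c_n,z_n],\qquad
\int_{c_n}^{z_n}(s(z_n)-s)\,dm\le T-e_i(z_n).
\]

\emph{Step 3: properties (i)--(iii).} We have $e_i(c_{n+1})=T$, $e_i'(c_{n+1})=0$ and
$Le_i\ge-m$. Hence $T-e_i(z_n)\le\int_{z_n}^{c_{n+1}}(s-s(z_n))\,dm$, which proves (ii).

If $J_i>g$ on $(c_n,c_{n+1})$, then $e_i$ would be concave there, hence nonincreasing.
This contradicts $e_i(z_n)<T=e_i(c_{n+1})$ and completes (i).

For (iii) we use $d(v_n^2(w_i/v_n)')=v_n(Lw_i-rw_im)$. Let $-p$ be the left derivative of
$w_i$ at $z_n$. On $(c_n,z_n)$, \eqref{sup} shows that $w_i/v_n$ is nonincreasing, with
limit $-p$ at $z_n$. So $w_i(c_n)\le p|v_n(c_n)|$. The right derivative of $w_j$ at
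$z_n$ is at least $p$, again by \eqref{sup}. On $(z_n,c_{n+1})$, \eqref{sub} applies to
$w_j$ and shows that $w_j/v_n$ is nondecreasing. So $w_j(c_{n+1})\ge pv_n(c_{n+1})$, and
(iii) follows.

\emph{Step 4: no accumulation in $I$.} Suppose that $c_n\to c_*\in I$. On $[c_1,c_*]$ the
density $dm/ds$ is positive and Lipschitz. Put $A_n=s(z_n)-s(c_n)$ and
$B_n=s(c_{n+1})-s(z_n)$. By (ii), $B_n/A_n\ge\exp(-M(A_n+B_n))$ with $M$ independent of
$n$. Enlarging $M$, we also have $|v_n(c_n)|\le A_n\exp(MA_n)$, and clearly
$v_n(c_{n+1})\ge B_n$. So (iii) gives
\[
|w(c_{n+1})|\ge\exp\big(-2M(s(c_{n+1})-s(c_n))\big)\,|w(c_n)| .
\]
Thus $|w(c_n)|$ stays bounded away from zero. But $w(z_n)=0$ and $z_n\to c_*$, which
contradicts the continuity of $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Suppose that two rewards differ, and apply Proposition \ref{osc}.

(i) The function $u=J_1-g\ge0$ has zeros and positive values arbitrarily close to
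$\beta$. If $g$ is $r$-superharmonic near $\beta$, take a component of $\{u>0\}$ with
compact closure in that region. By \eqref{viJ}, $u$ is convex on it. As $u$ vanishes at
both ends, this is absurd. If $g$ is $r$-subharmonic near $\beta$, then \eqref{viJ} gives
$Lu\le qum$ there. A nonnegative $q$-superharmonic function with a zero vanishes
identically, again a contradiction.

(ii) Criterion (c) of Theorem \ref{char} is invariant under a change of variable. So we
may assume $X_t=x+\mu t+W_t$ and $h_\pm(x)=\ee^{(-\mu\pm\gamma)x}$, where
$\gamma=\sqrt{\mu^2+2r}>|\mu|$. Let $V\ge J_1\vee J_2$ be the value function of the
unconstrained stopping problem. Under our assumption, $V$ is finite, continuous and
$r$-superharmonic, it is $r$-harmonic on $\{V>g\}$, and $V=o(h_+)$ at $\infty$; see
\cite[Section 5]{DK}.

We have $V>g$ on $(c_1,\infty)$. Indeed, a point with $V=g$ is a zero of $w$, hence equal
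to some $z_n$. As $e_j(z_n)>0$, the function $V-J_j\ge0$ is $r$-superharmonic near $z_n$
and has a zero. It therefore vanishes near $z_n$, which contradicts $V\ge J_i>J_j$ to the
left of $z_n$. Consequently $V$ is a multiple of $h_-$ on $(c_1,\infty)$, and $w/h_-$ is
bounded there.

Put $a=z_n-c_n$, $b=c_{n+1}-z_n$ and $\nu=\max(\mu,0)<\gamma$. Part (ii) of the
proposition implies
\[
\int_0^a\!\int_0^y\ee^{-2\nu t}dt\,dy\le\int_0^b\!\int_0^y\ee^{2\nu t}dt\,dy .
\]
The left side is at least $\frac12(\int_0^a\ee^{-2\nu t}dt)^2$, and the right side is at
most $\frac12(\int_0^b\ee^{2\nu t}dt)^2$. By part (iii), $|w|/h_-$ thus grows from $c_n$
to $c_{n+1}$ at least by the factor
\[
\frac{\int_0^b\ee^{2\gamma t}dt}{\int_0^a\ee^{-2\gamma t}dt}
\ge\frac{\int_0^b\ee^{2\gamma t}dt}{\int_0^b\ee^{2\nu t}dt}\cdot
\frac{\int_0^a\ee^{-2\nu t}dt}{\int_0^a\ee^{-2\gamma t}dt}
\ge1+\eps\min(1,a+b),
\]
with $\eps>0$ independent of $n$. As $c_n\to\infty$, the product of these factors
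diverges. This is a contradiction.
\end{proof}

\section{Examples}\label{examples}

The first example shows that the class $\cS$ is too small for an existence theorem.

\begin{ex}\label{push}
Let $X$ be a standard Brownian motion, so that $s(x)=x$ and $m=2dx$. Let $r=0$ and $T=2$.
Take $g\in C^\infty(\R)$ with
\[
g(0)=2,\qquad0\le g(x)<2\ \text{ for }0<|x|\le1,\qquad g(x)=(|x|-1)^2\ \text{ for }|x|\ge1 .
\]
Put $e(x)=2-((1-|x|)^+)^2$ and $F(x)=2+((|x|-1)^+)^2$. By Lemma \ref{basic}(i), $e$ is the
expected time of the strategy with
\[
D=\R,\qquad\lambda=4\delta_0+\tfrac12\one_{\{|x|\ge1\}}m .
\]
We have $LF=\one_{\{|x|\ge1\}}m=(F-g)\lambda$. By Theorem \ref{veri}, this strategy is an
equilibrium with reward $F$.

Let $\hat\tau$ be any equilibrium. By Theorem \ref{unique}(i), its reward is $F$. Since
$F>g$ off the origin, \eqref{viJ} shows that the closed set $\hat C$ agrees with
$\{|x|\ge1\}$ up to a null set. Hence $\hat e=2$ on $\{|x|\ge1\}$ and $\hat e'(\pm1)=0$. By
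\eqref{vie}, $L\hat e=-m$ on $\{0<|x|<1\}$. So $\hat e=e$, and the equilibrium is unique.

Its measure has an atom, so it does not belong to $\cS$. By Theorem \ref{char}, the game of
\cite{CKS} has no equilibrium for this payoff.
\end{ex}

The second example shows that Theorem \ref{unique} cannot hold for all bounded continuous
payoffs.

\begin{ex}\label{two}
Let $dX=\sqrt2X\,dW$ on $(0,\infty)$ and $r=0$, so that $s(x)=x$ and $m=x^{-2}dx$. For
$n\in\mathbb Z$ put $x_n=30^n$ and $y_n=\sum_{k\ge n}2^{-|k|}$. Consecutive decrements of
$(y_n)$ have ratio $2$ or $1/2$, so the points $(x_n,y_n)$ are in strictly convex position.
For $i=1,2$, let $P_i$ interpolate linearly the points with $n\equiv i\pmod2$. These
functions are bounded, decreasing and convex.

Given $n$, let $i\equiv n\pmod 2$ and let $j$ be the other index. Then
$P_i(x_n)<P_j(x_n)$, while
\begin{equation}\label{order}
P_j(p)\le y_{n-1}<\tfrac34y_{n-2}+\tfrac14y_n\le P_i(p)\quad\text{for }x_{n-1}<p<x_n/4 .
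\end{equation}

\emph{The rewards.} Let $B_n=[(1-\delta)x_n,(1+\delta)x_n]$. On $B_n$, replace $P_i$ by
the parabola tangent to it at both ends, and denote the second derivative of the parabola
by $b_n$. Add a constant $M$ to the two resulting functions and call them $F_1,F_2$. Up to
affine changes of the axes, only finitely many configurations $(x_k,y_k)_{|k-n|\le2}$
occur. So for small $\delta$ we have $F_i<F_j$ on $B_n$ for all $n$. For fixed $\delta$,
the sequence $x_n^2b_n$ is bounded.

\emph{The strategies.} Let $(a,b)$ be the interval between $B_{n-1}$ and $B_{n+1}$, and let
$p_n$ be the barycenter of $m$ on it. Then $p_n/x_n$ does not depend on $n$. As
$\delta\to0$ it tends to $2\log30/(30-1/30)=0.226\ldots$ Fix $\delta$ so small that also
$(1+\delta)x_{n-1}<p_n<x_n/4$. Then $p_n$ lies in no $B_k$, and $F_j(p_n)<F_i(p_n)$ by
\eqref{order}.

Put $T=\int_a^{p_n}(p_n-y)\,m(dy)$, which is independent of $n$. Define $e_j=T$ on
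$C_j=\bigcup_{k\equiv j}B_k$, and on each such interval $(a,b)$ let
\[
e_j(x)=T-\min\Big\{\int_a^x(x-y)\,m(dy),\ \int_x^b(y-x)\,m(dy)\Big\}.
\]
The two integrals agree at $p_n$. Thus $0\le e_j\le T$ and $Le_j\ge-m$. The corresponding
strategy $\tau_j$ stops at rate $1/T$ on $C_j$ and immediately at the points $p_n$ with
$n\not\equiv j$.

\emph{The payoff.} Set $g(x)=F_i(x)-Tx^2b_n$ on $B_n$, and $g(p_n)=F_j(p_n)$. For large
$M$, these values lie between $0$ and $F_1\wedge F_2$. The sets $B_n$ and $\{p_n\}$ are
closed, disjoint and locally finite. So $g$ extends to a continuous function with
$0\le g\le F_1\wedge F_2$.

For both indices, $LF_i=\frac1T\one_{C_i}(F_i-g)m$ on $I$ and $F_i=g$ on $\{e_i=0\}$. By
Theorem \ref{veri}, $\tau_1$ and $\tau_2$ are equilibria for the bounded payoff $g$, with
rewards $F_1\ne F_2$.
\end{ex}

\appendix
\section{Appendix}

\begin{lemma}\label{basic}
The map $\tau\mapsto e_\tau$ and each $\tau=\tau^{D,\lambda}\in\cZ(T)$ have the following
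properties.
\begin{enumerate}[(i)]
\item The map is a bijection from $\cZ(T)$ onto the set of continuous
$e\colon I\to[0,T]$ with $Le\ge-m$. Its inverse is given by $D=\{e>0\}$ and
$\lambda=(Le+m)/e$.
\item The measure $Le$ vanishes on $C$, and \eqref{eqe}, \eqref{onC} hold.
\item If $J$ is finite, then \eqref{eqJ} holds. If in addition $g$ is continuous, so is $J$.
\item Let $(a,b)\subset D$, and let $F\ge0$ be continuous on $I$ with
$LF\le rFm+(F-g)\lambda$ on $(a,b)$. If $F\ge J$ on $\{a,b\}\cap I$, then $F\ge J$ on $(a,b)$.
\item Let $H$ be continuous on $I$ and zero on $D^c$, with $LH=H(pm+\lambda)$ on $D$ for some
$p\ge0$. Then $H$ vanishes on each component of $D$ on which it is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
For an interval $(a,b)\subset D$, let $\rho_n\uparrow\rho=\tau^{(a,b)}$ be the exit times of
an exhausting sequence of compact subintervals.

(v) Let $(a,b)$ be the component. By \eqref{FK},
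$H(x)=\Ex_x[\ee^{-p\rho_n}H(X_{\rho_n});\rho_n<\tau]$. The integrand tends to zero, because
either $\rho_n\to\infty>\tau$ or $X_{\rho_n}$ converges to a point of $D^c$. Bounded
convergence applies.

(iv) Formula \eqref{FK} for $\rho_n$ and Fatou's lemma give
\[
F(x)\ge\Ex_x[\ee^{-r\tau}g(X_\tau);\tau<\rho]+\Ex_x[\ee^{-r\rho}F(X_\rho);\rho\le\tau].
\]
With $J$ in place of $F$, equality holds by the Markov property.

(iii) On compact intervals in $D$, the Markov property and \eqref{FK} identify $J$ with the
solution of the boundary value problem. This gives \eqref{eqJ} and continuity on $D$. Let
$a\notin D$, $a<x<a+\eps$ and $\bar\rho=\tau^{(a,a+\eps)}$. Then
\[
J(x)=\Ex_x[\ee^{-r\tau}g(X_\tau);\tau\le\bar\rho]+J(a+\eps)\,\Ex_x[\ee^{-r\bar\rho};\bar\rho<\tau].
\]
As $x\searrow a$, both $\PR_x(\bar\rho<\tau)\le\PR_x(X_{\bar\rho}=a+\eps)$ and
$\Ex_x[\bar\rho]$ tend to zero. All limit points of $J(x)$ therefore lie in
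$g([a,a+\eps])$. Let $\eps\to0$, and argue in the same way from the left.

(i) The argument for (iii) shows that $e_\tau$ is continuous and solves $Le=e\lambda-m$ on
$D$. Clearly $\{e_\tau>0\}=D$. For the exit time $\bar\rho$ of any compact interval we have
$e(x)\le\Ex_x[\bar\rho+e(X_{\bar\rho})]$, which means $Le\ge-m$. Conversely, given $e$, define
$D$, $\lambda$ and $\tau$ as stated. On each component of $D$, \eqref{FK} gives
$\Ex_x[\tau\wedge\rho_n]\le e(x)$. So $e_\tau\le e\le T$, and (v) applied to $e-e_\tau$ gives
$e_\tau=e$.

(ii) Since $Le\ge-m$, the derivative $e'$ can only jump upwards. At a maximum point both
one-sided derivatives therefore vanish. So $Le$ has no atoms in $C$, and $Le((x,y))=0$ for
$x<y$ in $C$. Subtracting the components of $(x,y)\setminus C$ gives $Le([x,y]\cap C)=0$.
Hence $Le$ vanishes on $C$, and the rest follows from (i).
\end{proof}

\begin{lemma}\label{growth}
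Let $H,\tilde H>0$ on $[x_0,\beta)$ satisfy $LH=H\nu$ and
$L\tilde H\le\tilde H(\nu+\tilde\nu)$, where $\tilde\nu\ge0$. Suppose that
$G=H^2\int_\cdot^\beta ds/H^2$ is finite and $\int G\,d\tilde\nu<\infty$. Then
$\tilde H=O(H)$ at $\beta$.
\end{lemma}

\begin{proof}
Put $f=\tilde H/H$ and $\zeta=H^2f'/f$. Then
\[
d\zeta=\frac{H\,L\tilde H-\tilde H\,LH}{f}-H^2(f'/f)^2ds\le H^2\tilde\nu .
\]
Integrating $(\log f)'=\zeta/H^2$ and using Fubini's theorem, we get
\[
\log f\le\log f(x_0)+|\zeta(x_0)|\int_{x_0}^\beta\frac{ds}{H^2}+\int G\,d\tilde\nu .\qedhere
\]
\end{proof}

\begin{lemma}\label{lip}
Assume \eqref{N}, and let $\omega=\sigma+|\mu|$ and $G=\varphi_+\varphi_-$. There is a
constant $M$ such that:
\begin{enumerate}[(i)]
\item $Gm\ge dx/(M\omega)$ and $LG\ge-M\,dx/\omega$.
\item If $\tau\in\cZ(T)$, $a<b$ lie in $C$ and $\int_a^bdx/\omega\le1/M$, then $e\ge T/2$ on
$[a,b]$.
\end{enumerate}
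\end{lemma}

\begin{proof}
Let $K>0$ be a Lipschitz constant for $\mu$ and $\sigma$, and let $\eps=1/(4K)$. By
\eqref{N}, the interval $U_x=[x-\eps\omega(x),x+\eps\omega(x)]$ lies in $I$. On $U_x$ we have
$|\mu|\le2\omega(x)$, and one of the functions $\sigma$, $\mu$, $-\mu$ is at least
$\omega(x)/4$ throughout.

(i) The functions $\pi_\pm=|\partial_x\varphi_\pm|/\varphi_\pm$ satisfy the Riccati equations
\[
\mp\partial_x\pi_\pm=\pi_\pm^2\pm\frac{2\mu}{\sigma^2}\pi_\pm-\frac{2q}{\sigma^2}.
\]
We claim that, for a large constant $M_0$,
\begin{equation}\label{ric}
\sigma^2\pi_\pm\le M_0\,\omega,\qquad\min(\pi_+,\pi_-)\le4M_0/\omega .
\end{equation}
Within distance $\eps\sigma(x)$ of $x$ we have $\sigma\ge\sigma(x)/2$. Suppose the first bound
fails at $x$. Moving left for $\pi_+$ and right for $\pi_-$, we then have
$\mp\partial_x\pi_\pm\ge\pi_\pm^2/2$, provided $M_0$ is large. So $\pi_\pm$ blows up within
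distance $2/\pi_\pm(x)\le2\sigma(x)/M_0<\eps\sigma(x)$, which is impossible.

If $\sigma(x)\ge\omega(x)/2$, the second bound follows from the first. Otherwise, say,
$\mu\ge\omega(x)/4$ on $U_x$. If $\pi_+(x)>4M_0/\omega(x)$ and $M_0\ge q$, then
$-\partial_x\pi_+\ge\pi_+^2$ to the left of $x$. This gives a blow-up inside $U_x$. The case
of negative drift is the same with $\pi_-$, and \eqref{ric} is proved.

The normalization of the Wronskian gives
\[
Gm=\frac{2\,dx}{\sigma^2(\pi_++\pi_-)},\qquad
LG=2qGm-\frac{2\pi_+\pi_-}{\pi_++\pi_-}\,dx ,
\]
and (i) follows from \eqref{ric}.

(ii) Since $\omega$ is Lipschitz, $\delta=(b-a)/\omega(a)$ is as small as we wish when $M$ is
large. In particular $[a,b]\subset U_a$. From $e(a)=T$, $e'(a)=0$ and $Le\ge-m$ we get, for
$x\in[a,b]$,
\[
T-e(x)\le\int_a^x\!\int_a^y\frac2{\sigma^2(z)}\exp\Big(-\int_z^y\frac{2\mu}{\sigma^2}\Big)dz\,dy .
\]
If $\mu\ge\omega(a)/4$ on $U_a$, the inner integral is at most $4/\omega(a)$, so
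$T-e\le4\delta$. If $-\mu\ge\omega(a)/4$, the same bound follows by starting from $b$. If
$\sigma\ge\omega(a)/4$, then $T-e\le32\delta^2\ee^{64\delta}$. For small $\delta$, all three
bounds are below $T/2$.
\end{proof}

\end{document}
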